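\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of hybrid subconvexity]{A short proof of hybrid subconvexity bounds for $L\left(\tfrac12,\Sym^2 f\otimes g\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke cusp form of weight $k$ and level one, and let $g$ run over the newforms of prime level $P$ and fixed weight $2\kappa\geq4$. We evaluate the harmonic average of $\lambda_g(\ell)L(\frac12,\Sym^2f\otimes g)$ with error $O(\ell k^3P^{-1}(kP)^\eps)$. This contains the main theorem of Holowinsky, Munshi and Qi, and it widens their range of subconvexity to $P^{\frac18+\delta}<k<P^{\frac38-\delta}$. The proof needs no approximate functional equation, root number or Wilton-type bound. Uniformity in $k$ comes from the recurrence of the gamma function and Plancherel's theorem.
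\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic Hecke cusp form of weight $k$ and level one, and let $g$ be a newform of fixed weight and prime level $P$. The convexity bound for $L(\frac12,\Sym^2f\otimes g)$ is $(k^4P^3)^{\frac14+\eps}$. Improving it for fixed $g$ is closely tied to the rate of equidistribution of the mass of $f$. The problem becomes more tractable when $k$ and $P$ grow together.

For a fixed self-dual Maass form on $\GL(3)$ in place of $\Sym^2f$, Khan \cite{Khan} used an amplified first moment over $g$ to prove a conditional subconvexity bound. Holowinsky, Munshi and Qi \cite{HMQ} bounded the twisted first moment uniformly in $k$, and deduced unconditional subconvexity for $P^{\frac{13}{64}+\delta}<k<P^{\frac38-\delta}$. Leung \cite{Leung} then reached the range $P^{\frac14+\delta}<k<P^{\frac{21}{17}-\delta}$ by a delta method, without passing through the moment. Hou \cite{Hou} studied the analogue in which the level of $f$ varies. Exact reciprocity formulae for such first moments are given in \cite{Kwan}, \cite{GHLN} and \cite{Yang}. The last paper also bounds the untwisted moment with explicit dependence on the $\GL(3)$ form. For the twisted estimate of \cite{HMQ}, we know of no earlier proof but the original one.

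That proof computes the root number and uses an unbalanced approximate functional equation. The two resulting sums are taken separately through the Petersson formula for newforms and the Vorono\"i formula, and each produces character sums with several auxiliary divisor variables. One sum is then estimated by a Wilton-type bound uniform in $k$, and the two lengths are optimized.

In the proof given here there is one sum, no character sum to evaluate and no length to optimize, and the result is stronger. Much of the strategy is borrowed. The sequence ``Vorono\"i, additive reciprocity, Vorono\"i'' is due to Li \cite{Li}, and was used in the level aspect by Blomer \cite{Blomer} and Khan \cite{Khan}. The cancellation of phases behind it appears already in Conrey and Iwaniec \cite{CI}. From Blomer, Li and Miller \cite{BLM} and Blomer and Khan \cite{BK} we take the idea of avoiding the approximate functional equation and keeping the Rankin--Selberg double series intact, so that it matches one side of the Vorono\"i formula exactly.

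What we add is Lemma \ref{lem: transform}. It bounds the composition of the two Vorono\"i transforms uniformly in $k$, without an asymptotic expansion of either one. Everything quoted in the proof is standard: the Petersson and Vorono\"i formulae, the inner products of oldforms, and the Deligne, Weil and convexity bounds. No result of \cite{HMQ} is used.

\section{Statement of results}\label{sec: results}

Throughout, $\kappa\geq2$ is a fixed integer, $P$ is a prime, and $f$ is a Hecke cusp form of even weight $k$ for $\SL(2,\BZ)$, so that $k\geq12$. We write $F=\Sym^2f$, with Fourier coefficients $A(m,n)$. Implied constants may depend on $\kappa$ and $\eps$. Let $H^\star_{2\kappa}(N)$ be the set of Hecke-normalized newforms of weight $2\kappa$ and level $N$. With $\omega_g$ as in \eqref{eq: omega}, put
\[
\mathfrak F(\ell):=\sum_{g\in H^\star_{2\kappa}(P)}\omega_g^{-1}\lambda_g(\ell)L\left(\tfrac12,F\otimes g\right).
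\]
The following is proved in \S\ref{sec: proof}.

\begin{thm}\label{thm: main}
For $1\leq\ell<P$ and any $\eps>0$,
\[
\mathfrak F(\ell)=\frac{L(1,F)}{\sqrt\ell}\sum_{d\mid\ell}\frac{\mu(d)}{d}A(1,\ell/d)+O\left(\frac{\ell k^3}{P}(kP)^\eps\right).
\]
In particular, $\mathfrak F(\ell)\ll\big(\ell^{-\frac12}+\ell k^3P^{-1}\big)(kP)^\eps$.
\end{thm}

Suppose that $1\leq L\leq k^{-\frac25}P^{\frac3{20}}$ and $\ell\leq16L^4$. Then $\ell<P$, because $k^{\frac85}>16$. Also $L^6k^8\leq L^{20}k^8\leq P^3$, and so
\[
\frac{\ell k^3}{P}\leq\frac{16L^4k^3}{P}
=\frac{16L^{\frac{22}7}k^{\frac{13}7}}{P^{\frac47}}\left(\frac{L^6k^8}{P^3}\right)^{\frac17}
\leq\frac{16L^{\frac{22}7}k^{\frac{13}7}}{P^{\frac47}}.
\]
This gives the main theorem of \cite{HMQ} in full. Its hypothesis $k>\kappa$ is not needed.

\begin{cor}[{\cite[Theorem 2.1]{HMQ}}]\label{cor: HMQ}
If $1\leq L\leq k^{-\frac25}P^{\frac3{20}}$ and $1\leq\ell\leq16L^4$, then
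\[
\mathfrak F(\ell)\ll\left(\frac1{\sqrt\ell}+\frac{L^{\frac{22}7}k^{\frac{13}7}}{P^{\frac47}}\right)(kP)^\eps.
\]
\end{cor}

To bound a single central value, say that of $g_0\in H^\star_{2\kappa}(P)$, we amplify as in \cite{HMQ}. The central values are non-negative by \cite{Lapid}, and $\omega_{g_0}\ll P^{1+\eps}$ by \cite[Lemma 2.5]{ILS}. If $k^3\geq P$, we simply take $\ell=1$ in Theorem \ref{thm: main}. Otherwise let $L=(P/k^3)^{\frac15}$, so that $16L^4<P$, and set
\[
\mathfrak A_g:=\sum_{\substack{L\leq p\leq2L\\ p\text{ prime}}}\big(\lambda_{g_0}(p)\lambda_g(p)-\lambda_g(p^2)\big).
\]
The Hecke relations give $\mathfrak A_{g_0}\gg L/\log2L$ and $\mathfrak A_g^2=\sum_{\ell\leq16L^4}x_\ell\lambda_g(\ell)$, where $\sum|x_\ell|\ll L^2$ and $\sum|x_\ell|\ell^{-\frac12}\ll L$. Hence $L(\frac12,F\otimes g_0)\ll(P/L+L^4k^3)(kP)^\eps$. The two cases combine as follows.

\begin{cor}\label{cor: subconvexity}
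For every $g\in H^\star_{2\kappa}(P)$,
\[
L\left(\tfrac12,\Sym^2f\otimes g\right)\ll\big(k^{\frac35}P^{\frac45}+k^3\big)(kP)^\eps.
\]
\end{cor}

\begin{rem}
This saves a power over the convexity bound for $P^{\frac18+\delta}<k<P^{\frac38-\delta}$, with any fixed $0<\delta<\frac18$.
\end{rem}

\section{Sketch of the proof in a simplified case}

This section is only a guide, and nothing later depends on it. We ignore oldforms, common factors and the index $m$, and write $A(n)=A(1,n)$.

Cut off the Dirichlet series at a large power of $P$, so that no dual sum appears. Petersson's formula leaves, for each multiple $r$ of $P$, the sums
\[
K=\frac1r\sum_{n\asymp Y}\frac{A(n)}{\sqrt n}S(\ell,n;r)J_{2\kappa-1}\left(\frac{4\pi\sqrt{\ell n}}r\right).
\]
This is the dual side of a Vorono\"i formula. Reading that formula backwards and using additive reciprocity, we get
\[
K\approx\frac1{r\sqrt\ell}\sum_nA(n)e\left(\frac{n\overline\ell}r\right)\Phi\left(\frac{2\pi n}{\ell r}\right)
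=\frac1{r\sqrt\ell}\sum_nA(n)e\left(-\frac{n\overline r}\ell\right)\Psi\left(\frac{2\pi n}{\ell r}\right),
\]
where $\Psi(y)=e^{iy}\Phi(y)$. The modulus has dropped from $r$ to $\ell$. On the line $s=it$, the Dirichlet series attached to the last sum is at most about $\ell^{\frac32}(k+|t|)^{\frac32}$.

Suppose that $\ell Y\geq r^2$. The factor $e^{iy}$ cancels the oscillation that $\Phi$ inherits from the Bessel function. As a result, the Mellin transform of $\Psi$ is concentrated on $|t|\ll k^2$, however large $Y$ is. Since $|\Psi|=|\Phi|$, Plancherel's theorem shows that its $L^2$-norm is at most about $1/k$. Cauchy's inequality then gives $K\ll\ell k^3/r$, and the sum over $r$ is about $\ell k^3/P$.

\section{Preliminaries}

We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$ and $\widetilde\phi(s)=\int_0^\infty\phi(x)x^{s-1}dx$. Let $\theta$ be the operator $(\theta\phi)(x)=x\phi'(x)$, so that $\widetilde{\theta\phi}(s)=-s\widetilde\phi(s)$. Fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $W(x):=V(x)-V(2x)$ is supported in $[\frac12,2]$.

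\subsection{Bessel functions}
Put $J=J_{2\kappa-1}$. Its order is at least $3$, so its power series and Hankel's expansion (\cite[Chapters III, VII]{Watson}) give, for all $j\geq0$,
\begin{equation}\label{eq: Bessel}
\begin{aligned}
&\theta^jJ(x)\ll_jx^3&&(0<x\leq3),\\
&J(x)=x^{-\frac12}\sum_\pm e^{\pm ix}U_\pm(x),\quad\theta^jU_\pm(x)\ll_j1&&(x\geq1).
\end{aligned}
\end{equation}
In particular $J(x)\ll x^3$ for all $x>0$.

\subsection{Holomorphic cusp forms and Petersson's formula}
Let $N\in\{1,P\}$. For a cusp form $g(z)=\sum_n\psi_g(n)n^{\kappa-\frac12}e(nz)$ in $S_{2\kappa}(N)$, set
\begin{equation}\label{eq: omega}
\omega_g:=\frac{(4\pi)^{2\kappa-1}}{\Gamma(2\kappa-1)}\langle g,g\rangle_N,\qquad
\langle g,g\rangle_N:=\int_{\Gamma_0(N)\backslash\BH}|g(z)|^2y^{2\kappa-2}dx\,dy.
\end{equation}
For a newform, $\psi_g(n)=\lambda_g(n)$ is real and satisfies Deligne's bound $|\lambda_g(n)|\leq\tau(n)$. We put $\lambda_g(x)=0$ for $x\notin\BZ$. Let $\Delta_N(\ell,n)$ be the sum of $\omega_g^{-1}\overline{\psi_g(\ell)}\psi_g(n)$ over an orthogonal basis of $S_{2\kappa}(N)$. Petersson's formula reads
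\begin{equation}\label{eq: Petersson}
\Delta_N(\ell,n)=\delta(\ell,n)+2\pi(-1)^\kappa\sum_{N\mid c}\frac{S(\ell,n;c)}cJ\left(\frac{4\pi\sqrt{\ell n}}c\right).
\end{equation}
It shows that $\sum_{g\in H^\star_{2\kappa}(P)}\omega_g^{-1}\leq\Delta_P(1,1)\ll1$.

The space of oldforms of level $P$ is the orthogonal sum of the planes spanned by $h(z)$ and $P^\kappa h(Pz)$, where $h$ runs over the fixed finite set $H^\star_{2\kappa}(1)$. These two forms have coefficients $\lambda_h(n)$ and $\sqrt P\lambda_h(n/P)$. By \cite[Lemma 2.4]{ILS} their Gram matrix is
\[
\langle h,h\rangle_1\begin{pmatrix}P+1&\sqrt P\lambda_h(P)\\ \sqrt P\lambda_h(P)&P+1\end{pmatrix}.
\]
Its eigenvalues are at least $(\sqrt P-1)^2\langle h,h\rangle_1$, so its inverse has entries $O(1/P)$. Hence, for $P\nmid\ell$,
\begin{equation}\label{eq: old and new}
\Delta_P(\ell,n)=\sum_{g\in H^\star_{2\kappa}(P)}\frac{\lambda_g(\ell)\lambda_g(n)}{\omega_g}
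+\sum_{h\in H^\star_{2\kappa}(1)}\big(\alpha_h\lambda_h(n)+\beta_h\sqrt P\lambda_h(n/P)\big),
\end{equation}
where $\alpha_h,\beta_h\ll\tau(\ell)/P$ do not depend on $n$.

\subsection{Automorphic $L$-functions}
By \cite{GJ}, $F$ is a self-dual cuspidal representation of $\GL(3)$ of level one. Its coefficients are multiplicative, and the Hecke relations and Deligne's bound give
\begin{equation}\label{eq: Hecke}
A(m,n)=A(n,m)=\sum_{d\mid(m,n)}\mu(d)A(m/d,1)A(1,n/d)\ll(mn)^\eps.
\end{equation}
For $g\in H^\star_{2\kappa}(N)$ and $\sigma>1$ we have
\begin{equation}\label{eq: L-functions}
L(s,F)=\sum_n\frac{A(1,n)}{n^s},\qquad
L(s,F\otimes g)=\sum_{(m,N)=1}\sum_n\frac{A(m,n)\lambda_g(n)}{(m^2n)^s}.
\end{equation}
We write $L_P$ for an Euler factor at $P$. Both functions are entire. They satisfy functional equations with conductors $1$ and $N^3$ and with archimedean parameters $O(k)$ (\cite{GJ}, \cite{JPSS}). We use these equations only through the following weak convexity bounds, valid for $0\leq\sigma\leq1$ (\cite[Chapter 5]{IK}):
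\begin{equation}\label{eq: convexity}
L(s,F)\ll(k+|t|)^{\frac32(1-\sigma)+\eps},\qquad
L(s,F\otimes g)\ll\big(N^3(k+|t|)^6\big)^{\frac{1-\sigma}2+\eps}.
\end{equation}

\begin{rem}
Our $L(s,F\otimes g)$ is the Euler product given in \cite{HMQ}. The Dirichlet series displayed there omits the condition $(m,N)=1$. For $N=P$, the omission would multiply the central value by $L_P(1,F)(1\pm P^{-2})$. Since $L_P(1,F)=1+O(1/P)$ does not depend on $g$, \eqref{eq: convexity} shows that Theorem \ref{thm: main} holds under either convention.
\end{rem}

\subsection{Vorono\"i formula}
For integers $q,r\geq1$, $b\in\BZ$, $\alpha\in\BQ$ and $\sigma>1$, define
\[
D(s;q,\alpha):=\sum_n\frac{A(q,n)e(n\alpha)}{n^s},\qquad
E(s;b,r):=\sum_{m\mid r}\sum_n\frac{mA(m,n)S(b,n;r/m)}{(m^2n)^s}.
\]
The gamma factors of the even and odd twists of $F$ are, up to constants,
\[
\gamma_\eta(s):=\pi^{-\frac s2}\Gamma\left(\frac{s+1-\eta}2\right)(2\pi)^{-s}\Gamma(s+k-1),\qquad\eta\in\{0,1\}.
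\]
We quote the formula of Miller and Schmid \cite[Theorem 1.18]{MS} in the language of Dirichlet series; compare \cite[Theorem 1.1]{KZ} and \cite[\S4]{BK}.

\begin{prop}\label{prop: Voronoi}
The functions $D$ and $E$ are entire and of polynomial growth in vertical strips. If $q,c\geq1$, $a\overline a\equiv1\pmod c$ and $\eta\in\{0,1\}$, then
\begin{multline}\label{eq: Voronoi}
E(1-s;qa,qc)+(-1)^\eta E(1-s;-qa,qc)\\
=\frac{i^\eta(c^3q)^s}{c}\,\frac{\gamma_\eta(s)}{\gamma_\eta(1-s)}
\big(D(s;q,\overline a/c)+(-1)^\eta D(s;q,-\overline a/c)\big).
\end{multline}
\end{prop}

In \cite{MS} the formula is stated with a test function. Applying it to the smooth dyadic pieces of $D$ gives the continuation and growth of $D$. These pass to $E$, which becomes a finite combination of series $m^{-2s}D(s;m,\alpha)$ when the Kloosterman sums are opened. Note that $q$ is arbitrary. This will absorb every coprimality condition in \S\ref{sec: proof}.

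Put
\[
G(s):=\frac{\Gamma(s)\Gamma(k-1+s)}{\Gamma(k-s)},\qquad G_\pm(s):=e^{\mp\frac{\pi is}2}G(s).
\]
By the duplication and reflection formulae, $\gamma_\eta(s)/\gamma_\eta(1-s)$ equals $2(2\pi)^{1-3s}G(s)$ times $\sin\frac{\pi s}2$ if $\eta=0$, and times $\cos\frac{\pi s}2$ if $\eta=1$. Averaging \eqref{eq: Voronoi} over $\eta$, we get
\begin{equation}\label{eq: Voronoi 2}
E(1-s;qa,qc)=\frac{2\pi i}c\left(\frac{c^3q}{8\pi^3}\right)^s\sum_\pm\pm G_\pm(s)D(s;q,\pm\overline a/c).
\end{equation}
The functions $G_\pm$ are holomorphic for $\sigma>0$. For $\sigma$ in a compact subset of $(0,\infty)$, Stirling's formula gives
\begin{equation}\label{eq: Stirling}
G_\pm(s)\ll(1+|t|)^{\sigma-\frac12}(k+|t|)^{2\sigma-1}.
\end{equation}

Our second use of the Vorono\"i formula is the convexity bound for $D$. From now on $0<\eps\leq\frac14$.

\begin{lem}\label{lem: convexity}
Let $\alpha\in\BQ$ have reduced denominator $a\geq1$. On the line $\sigma=\eps$,
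\[
D(s;q,\alpha)\ll a(qa)^{\frac12+4\eps}(k+|t|)^{\frac32}.
\]
\end{lem}

\begin{proof}
First let $\sigma=-\eps$. Weil's bound gives $|S(b,n;qa/m)|\leq\tau(qa)(qa)^{\frac12}(n,qa)^{\frac12}$, so $E(1-s;b,qa)\ll(qa)^{\frac12+\eps}$ for every $b$. Stirling's formula gives $\gamma_\eta(1-s)/\gamma_\eta(s)\ll|k+s|^{\frac32+3\eps}$. Thus \eqref{eq: Voronoi}, used with modulus $a$, yields
\[
D(s;q,\alpha)\ll a(qa)^{\frac12+4\eps}|k+s|^{\frac32(1+2\eps)}.
\]
On $\sigma=1+\eps$ we have $D(s;q,\alpha)\ll q^\eps$. The Phragm\'en--Lindel\"of principle (\cite[Theorem 2]{Rademacher}) interpolates the exponent of $|k+s|$ linearly between these two lines. At $\sigma=\eps$ that exponent is $\frac32$.
\end{proof}

\subsection{Integral transform}
For $\phi\in C_c^\infty(0,\infty)$ and any $\sigma>0$, define
\begin{equation}\label{eq: H}
\CH_\pm\phi(y):=\frac{e^{\pm iy}}{2\pi i}\int_{(\sigma)}\widetilde\phi(1-s)G_\pm(s)y^{-s}ds.
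\end{equation}
The factor $e^{\pm iy}$ will be supplied by additive reciprocity. We need this transform for the functions
\[
\phi_Z(z):=z^{-\frac12}J(2\sqrt z)W(z/Z),\qquad Z>0.
\]

\begin{lem}\label{lem: transform}
Let $\Psi=\CH_\pm\phi_Z$. Then $\widetilde\Psi(s)$ is holomorphic for $\sigma>0$ and decays rapidly in vertical strips there. Uniformly in $k$ and $Z$,
\[
\int_{-\infty}^\infty|\widetilde\Psi(\eps+it)|\,(k+|t|)^{\frac32}dt\ll k^3(k^3/Z)^\eps.
\]
\end{lem}

\begin{proof}
\emph{Step 1: differentiating the transform.} The relation $\Gamma(s+1)=s\Gamma(s)$ gives
\[
\pm iG_\pm(s+1)=-s\big(s^2-(k-1)^2\big)G_\pm(s).
\]
Apply $\theta$ to \eqref{eq: H}, and replace $s$ by $s+1$ in the term that comes from differentiating $e^{\pm iy}$. The effect is to replace $\widetilde\phi(1-s)$ by
\[
-s\Big(\widetilde\phi(1-s)+\big(s^2-(k-1)^2\big)\widetilde\phi(-s)\Big).
\]
The bracket is $\widetilde\psi(-s)$ for $\psi=(z+\theta^2-(k-1)^2)\phi$, and $s\widetilde\psi(-s)=\widetilde{\psi'}(1-s)$. Therefore
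\begin{equation}\label{eq: intertwining}
\theta\,\CH_\pm\phi=\CH_\pm\CT\phi,\qquad\CT:=-\frac d{dz}\circ\big(\theta^2+z-(k-1)^2\big).
\end{equation}
For fixed $k$ and $Z$, it follows from \eqref{eq: H} that $\theta^j\Psi(y)=O(y^{-\sigma})$ for every $j\geq0$ and $\sigma>0$. This proves the first assertion.

\emph{Step 2: the effect of $\CT$.} Say that $\phi$ has \emph{size} $B$ if
\[
\phi(z)=e^{2i\sqrt z}w_+(z)+e^{-2i\sqrt z}w_-(z),
\]
where $w_\pm$ are smooth, supported in $[Z/2,2Z]$, and satisfy $\theta^jw_\pm\ll_jB$ for all $j\geq0$. By \eqref{eq: Bessel}, $\phi_Z$ has size $B_0:=\min(Z,Z^{-\frac34})$; for $Z\leq1$ take $w_-=0$.

Conjugation by $e^{2i\sqrt z}$ turns $\theta$ into $\theta+i\sqrt z$. The square of this operator contains the term $-z$, which cancels the term $z$ in $\CT$. Explicitly,
\[
\CT\big(e^{2i\sqrt z}w\big)=-\frac{e^{2i\sqrt z}}z\big(\theta+i\sqrt z\big)\Big(\theta^2+2i\sqrt z\,\theta+\tfrac i2\sqrt z-(k-1)^2\Big)w,
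\]
and likewise with $-i$ in place of $i$. Hence $\CT$ multiplies the size by at most
\[
Z^{-1}(1+\sqrt Z)(k^2+\sqrt Z)\ll R:=k^2(1+Z^{-1}).
\]
So $\CT^j\phi_Z$ has size $R^jB_0$.

\emph{Step 3: Plancherel's theorem.} Put
\[
\|\Phi\|^2:=\int_0^\infty|\Phi(y)|^2y^{2\eps-1}dy=\frac1{2\pi}\int_{-\infty}^\infty|\widetilde\Phi(\eps+it)|^2dt.
\]
Let $\phi$ have size $B$. Then, uniformly in $t$,
\[
\widetilde\phi(1-\eps-it)\ll BZ^{1-\eps}(1+Z)^{-\frac14}.
\]
This is trivial for $Z\leq1$. For $Z>1$, substitute $z=Ze^x$. The phases $\pm2\sqrt Ze^{x/2}-tx$ have second derivative $\asymp\sqrt Z$ in absolute value, so van der Corput's second derivative test (\cite[Chapter VIII, \S1.2]{Stein}) saves $Z^{\frac14}$.

The factor $e^{\pm iy}$ in \eqref{eq: H} does not affect the norm. Also $\int|G_\pm(\eps+it)|^2dt\ll k^{6\eps-2}$ by \eqref{eq: Stirling}. Consequently
\[
\|\CH_\pm\phi\|\ll k^{3\eps-1}\sup_t|\widetilde\phi(1-\eps-it)|\ll\frac{BZ}{k(1+Z)^{\frac14}}\,(k^3/Z)^\eps.
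\]
Now $B_0Z(1+Z)^{-\frac14}\leq\min(Z^2,1)\ll k^4/R^2$. Taking $\phi=\CT^j\phi_Z$ and using \eqref{eq: intertwining}, we obtain
\[
\|\theta^j\Psi\|\ll_jR^{j-2}k^3(k^3/Z)^\eps.
\]
Finally, $k\leq R$ and $\int(R+|t|)^{-3}dt=R^{-2}$. By Cauchy's inequality, the integral in the lemma is at most
\[
\frac1R\left(\int_{-\infty}^\infty|\widetilde\Psi(\eps+it)|^2(R+|t|)^6dt\right)^{\frac12}
\ll R^2\|\Psi\|+\frac{\|\theta^3\Psi\|}R\ll k^3(k^3/Z)^\eps.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\subsection{The completed first moment}
For $\sigma>1$ define
\[
M(s):=\sum_m\sum_n\frac{A(m,n)}{(m^2n)^s}\,\Delta_{P/(m,P)}(\ell,n).
\]
The level $P/(m,P)$ is chosen so that the condition on the modulus $c$ in \eqref{eq: Petersson} becomes $P\mid cm$. By \eqref{eq: old and new}, \eqref{eq: L-functions} and multiplicativity,
\begin{equation}\label{eq: spectral side}
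M(s)=\sum_{g\in H^\star_{2\kappa}(P)}\omega_g^{-1}\lambda_g(\ell)L(s,F\otimes g)+\sum_{h\in H^\star_{2\kappa}(1)}\rho_h(s)L(s,F\otimes h),
\end{equation}
where
\begin{align*}
L_P(s,F\otimes h)\rho_h(s)={}&\sum_{j\geq0}\frac{A(1,P^j)}{P^{js}}\big(\alpha_h\lambda_h(P^j)+\beta_h\sqrt P\lambda_h(P^{j-1})\big)\\
&+\frac{\lambda_h(\ell)}{\omega_h}\sum_{v\geq1}\sum_{j\geq0}\frac{A(P^v,P^j)\lambda_h(P^j)}{P^{(2v+j)s}}.
\end{align*}
The second line comes from the terms with $P\mid m$, and $\omega_h$ is taken at level one. The function $L_P(s,F\otimes h)^{-1}$ is a polynomial of degree six in $P^{-s}$ with bounded coefficients. Hence $\rho_h$, and with it $M$, is holomorphic for $\sigma>0$, and
\[
\rho_h(s)\ll\tau(\ell)\big(P^{-1}+P^{-\frac12-\sigma}+P^{-2\sigma}\big)\qquad(\sigma\geq\tfrac14).
\]
In particular, \eqref{eq: convexity} gives
\begin{equation}\label{eq: F and M}
\mathfrak F(\ell)=M(\tfrac12)+O(\ell k^3/P).
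\end{equation}

\subsection{Application of Petersson's formula}
By \eqref{eq: Hecke}, the diagonal term in \eqref{eq: Petersson} contributes to $M(s)$ the entire function
\[
M^d(s):=\sum_m\frac{A(m,\ell)}{(m^2\ell)^s}=\frac{L(2s,F)}{\ell^s}\sum_{d\mid\ell}\frac{\mu(d)}{d^{2s}}A(1,\ell/d).
\]
Its value at $\frac12$ is the main term of Theorem \ref{thm: main}. It remains to bound $M^o:=M-M^d$ at $\frac12$.

From \eqref{eq: spectral side} and \eqref{eq: convexity} we have $M^o(s)\ll P^2(k+|t|)^3$ for $\sigma\geq\frac14$. The function $\widetilde V(u)$ decays rapidly in vertical strips, and its only singularity is a simple pole at $u=0$ with residue $1$. Let $X$ be the power of $2$ with $P^{12}\leq X<2P^{12}$. Moving the contour to the line with real part $-\frac14$, we find
\[
\frac1{2\pi i}\int_{(1)}M^o(\tfrac12+u)\widetilde V(u)X^udu=M^o(\tfrac12)+O(k^3/P).
\]
The left side is the Dirichlet series for $M^o$ at $\frac12$ with the weight $V(m^2n/X)$ inserted. This weight is the sum of $W(m^2n/Y)$ over $Y=1,2,4,\dots,X$. Applying \eqref{eq: Petersson} and putting $r=cm$, we obtain
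\begin{equation}\label{eq: off-diagonal}
M^o(\tfrac12)=2\pi(-1)^\kappa\sum_Y\sum_{P\mid r}K(r,Y)+O(k^3/P),
\end{equation}
where
\[
K(r,Y):=\frac1r\sum_{m\mid r}\sum_n\frac{mA(m,n)S(\ell,n;r/m)}{\sqrt{m^2n}}J\left(\frac{4\pi\sqrt{\ell m^2n}}r\right)W\left(\frac{m^2n}Y\right).
\]
The trivial bounds $|S(\ell,n;c)|\leq c$ and $J(x)\ll x^3$ give
\[
K(r,Y)\ll Y(\ell Y)^{\frac32}r^{-3}\ll P^{32}r^{-3}.
\]
So the terms with $r>P^{17}$ contribute $O(1/P)$ to \eqref{eq: off-diagonal}.

\subsection{Application of Vorono\"i's formula}
Fix $r$ and $Y$, and write
\[
q=(\ell,r),\qquad\ell=qa,\qquad r=qc,\qquad Z=4\pi^2\ell Y/r^2.
\]
Then $(a,c)=1$. By the definition of $\phi_Z$ and Mellin inversion,
\begin{align*}
K(r,Y)&=\frac{2\pi\sqrt\ell}{r^2}\sum_{m\mid r}\sum_nmA(m,n)S(\ell,n;r/m)\,\phi_Z\left(\frac{4\pi^2\ell m^2n}{r^2}\right)\\
&=\frac1{2\pi\sqrt\ell}\cdot\frac1{2\pi i}\int_{(-1)}\widetilde\phi_Z(1-s)\left(\frac{4\pi^2\ell}{r^2}\right)^sE(1-s;qa,qc)\,ds.
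\end{align*}
Move the contour to $\sigma=2$, insert \eqref{eq: Voronoi 2}, and expand $D$ as a series. Since
\[
\frac{4\pi^2\ell}{r^2}\cdot\frac{c^3q}{8\pi^3}=\frac{ac}{2\pi},
\]
we obtain, with $\Psi_\pm=\CH_\pm\phi_Z$,
\[
K(r,Y)=\frac i{c\sqrt\ell}\sum_\pm\pm\sum_nA(q,n)\,e\left(\pm n\left(\frac{\overline a}c-\frac1{ac}\right)\right)\Psi_\pm\left(\frac{2\pi n}{ac}\right).
\]
If $c\overline c\equiv1\pmod a$, additive reciprocity says that
\[
\frac{\overline a}c-\frac1{ac}\equiv-\frac{\overline c}a\pmod1.
\]
We now apply Mellin inversion to $\Psi_\pm$ on $\sigma=2$ and move the contour to $\sigma=\eps$. This is allowed by Proposition \ref{prop: Voronoi} and Lemma \ref{lem: transform}, and gives
\begin{equation}\label{eq: K}
K(r,Y)=\frac1{2\pi c\sqrt\ell}\sum_\pm\pm\int_{(\eps)}\widetilde\Psi_\pm(s)\left(\frac{ac}{2\pi}\right)^sD(s;q,\mp\overline c/a)\,ds.
\end{equation}

\subsection{Conclusion}
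Insert Lemmas \ref{lem: convexity} and \ref{lem: transform} into \eqref{eq: K}. As $a/c=\ell/r$ and $1/Z\leq r^2$, we get
\[
K(r,Y)\ll\frac{(ac)^\eps}{c\sqrt\ell}\cdot a\ell^{\frac12+4\eps}\cdot k^3\left(\frac{k^3}Z\right)^\eps\ll\frac{\ell k^3}r(k\ell r)^{5\eps}.
\]
There are $O(\log P)$ values of $Y$, and the sum of $1/r$ over the multiples $r\leq P^{17}$ of $P$ is $O(P^{-1}\log P)$. After renaming $\eps$, \eqref{eq: off-diagonal} therefore yields
\[
M^o(\tfrac12)\ll\frac{\ell k^3}P(kP)^\eps.
\]
Together with \eqref{eq: F and M}, this proves the asymptotic formula of Theorem \ref{thm: main}. Its main term is $O(\ell^{-\frac12}(kP)^\eps)$ by \eqref{eq: Hecke} and \eqref{eq: convexity}, which proves the last assertion. \qed

\end{document}
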